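\documentclass{scrartcl}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theorem_definition}[theorem]{Theorem and Definition}
\newtheorem*{assumption}{Assumption}
\newcommand{\med}{\operatorname{med}}

\begin{document}
\title{Face potentials and the reconfiguration\\ of disjoint paths in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} Given two systems of $k$ vertex-disjoint paths with the same terminals, can one be turned into the other by rerouting one path at a time, keeping the paths disjoint? We show that in planar graphs this can be decided in polynomial time for every fixed $k$. This settles a problem of Ito et al., which was open even for $k=2$. More generally, on a surface of Euler genus $g$ we decide the question, and find a rerouting sequence if there is one, in time $n^{O(k+g)}$. The proof describes the difference of two path systems by a face potential with values in a tree, where the median takes over the role of meet and join in the lattice of $s$-$t$-paths.
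\end{abstract}

\section{Introduction and preliminaries}

Let $G$ be an undirected graph with terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. A \emph{linkage} consists of vertex-disjoint paths $P_1,\dots,P_k$, where $P_i$ joins $s_i$ to $t_i$. Robertson and Seymour~\cite{RS95} showed that a linkage can be found in polynomial time for fixed $k$. If a linkage is already in use, one may want to change it without interrupting more than one connection at a time. Ito et al.~\cite{It23} formalized this as \textsc{Disjoint Paths Reconfiguration}: given linkages $P$ and $Q$, decide whether there is a sequence of linkages from $P$ to $Q$ in which consecutive members differ in only one path. We then call $P$ \emph{reconfigurable} to $Q$.

Ito et al.\ proved that the problem is PSPACE-complete for $k=2$ in general graphs, and also in planar graphs if $k$ is part of the input. They gave a polynomial algorithm for plane graphs in which all $s_i$ lie on one face and all $t_i$ on another. They left open whether the planar problem is polynomial for fixed $k$, or even for $k=2$, without this condition, and what happens on other surfaces. A related problem, rerouting a single shortest path one vertex at a time, had been solved for planar graphs by Bonsma~\cite{Bo17}.

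For one pair of terminals, the set of all paths in a plane graph is well understood. The difference of two $s$-$t$-paths is described by a potential on the faces. Building on Khuller, Naor and Klein~\cite{KNK93}, Matuschke and Peis~\cite{MP10} showed that the pointwise minimum or maximum of such potentials describes a path together with some cycles, and that this turns the paths into a lattice. Face potentials with values in a non-abelian group were introduced by Schrijver~\cite{Sc94,Sc15} in order to find disjoint and partially disjoint paths in planar digraphs.

\paragraph{Our results} We answer both questions of Ito et al.\ for every fixed $k$.

\begin{theorem}\label{thm_main}
For a graph with $n$ vertices and edges that is embedded in a surface of Euler genus $g$, \textsc{Disjoint Paths Reconfiguration} can be solved in time $n^{O(k+g)}$. If the answer is yes, a reconfiguration sequence is found within the same time.
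\end{theorem}

The surface need not be orientable. By the hardness results above, neither $k$ nor $g$ can be left unbounded in a polynomial algorithm unless $\mathrm{P}=\mathrm{PSPACE}$. For two paths in a plane graph we also obtain a simple criterion that can be tested in linear time.

As in~\cite{MP10}, we allow each path to be accompanied by cycles, and we combine solutions by a pointwise operation on their face potentials. The use of words as potentials and the enumeration of homology classes follow Schrijver. The new difficulty is that homologous linkages need not be reconfigurable, because closed curves that are fully occupied by the paths can hold them in place. There may be linearly many such curves, so we cannot enumerate the positions of the paths on all of them. Our main step is an exchange lemma, by which only $O(k+g)$ of these positions have to be remembered.

\paragraph{Outline} The rest of this section introduces flows (Subsection~\ref{sub_flows}) and face potentials (Subsection~\ref{sub_pot}). Section~\ref{sec_locks} identifies the obstruction within one homology class and solves the case of two paths in the plane. Section~\ref{sec_rings} contains the exchange lemma and a criterion for the general case. In Section~\ref{sec_alg} we use medians of potentials to turn this criterion into an algorithm. Two proofs are deferred to the appendix.

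\subsection{Linkages and flows}\label{sub_flows}

Connected components can be treated separately, and a component with at most one terminal pair is trivial. Paths consisting of one vertex can be deleted. Attaching a new leaf to each terminal and moving the terminal there does not change the problem. Finally, an embedding of a connected graph yields a cellular embedding of no larger Euler genus.

\begin{assumption}
$G$ is connected and cellularly embedded in a closed surface $\Sigma$ of Euler genus $g$. We have $k\ge 2$, and the $2k$ terminals are distinct and have degree one.
\end{assumption}

\begin{definition}[Flow, step]
A \emph{flow} assigns colors from $\{1,\dots,k\}$ to some of the edges, so that edges of different colors have no common vertex, and $s_j,t_j$ are the only vertices of odd degree in color $j$. A vertex inherits the color of its colored edges, if it has any. Two flows differ by a \emph{step of color $i$} if they have the same edges of color $j$ for all $j\ne i$.
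\end{definition}

Every linkage is a flow. Conversely, choose once and for all an $s_j$-$t_j$-path in every edge set whose odd vertices are $s_j$ and $t_j$. This maps flows to linkages, and it maps a step to a change of at most one path. Hence \emph{$P$ is reconfigurable to $Q$ if and only if $P$ and $Q$ are joined by a sequence of steps between flows.}

\subsection{Words and face potentials}\label{sub_pot}

Let $\Gamma=\langle c_1,\dots,c_k \mid c_1^2=\dots=c_k^2=1\rangle$. Each $x\in\Gamma$ has a unique reduced word, in which neighboring letters differ. We write $|x|$ for its length. The Cayley graph of $\Gamma$ is a tree, and for $k=2$ it is the integer line. A reduced word of length $m\ge2$ whose first and last letters differ is \emph{cyclically reduced}. All its conjugates have length at least $m$.

A \emph{route} is a curve on $\Sigma$ that starts and ends in faces, avoids the vertices, and crosses edges transversally. For a flow $\varphi$ and a route $\alpha$, the \emph{word} $\varphi(\alpha)\in\Gamma$ is obtained by writing $c_j$ whenever $\alpha$ crosses an edge of color $j$. A small loop around a non-terminal vertex has word $1$. So $\varphi(\alpha)$ is invariant under homotopies that avoid the terminals and keep the ends of $\alpha$ in their faces.

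\begin{theorem_definition}[Face potential]
Two flows $\varphi,\psi$ are \emph{homologous} if there is a map $p$ from the faces to $\Gamma$ with
\[\psi(\alpha)=p(F)^{-1}\varphi(\alpha)\,p(F')\qquad\text{for every route $\alpha$ from $F$ to $F'$.}\]
We then write $\psi=\varphi^p$ and call $p$ the \emph{face potential}. It is unique, its values have length $O(n)$, and it can be found or shown not to exist in polynomial time.
\end{theorem_definition}
\begin{proof}
A small loop around $s_j$ has word $c_j$ in every flow. So the value of $p$ on the face at $s_j$ commutes with $c_j$, and hence lies in $\{1,c_j\}$. One value of $p$ determines all others along a spanning tree of the dual graph. This gives the length bound and the algorithm.

We have $(\varphi^p)^q=\varphi^{pq}$, with the pointwise product. For uniqueness it thus suffices to consider $\varphi^p=\varphi$. Then all values of $p$ are conjugate. One lies in $\{1,c_1\}$ and one in $\{1,c_2\}$, so $p\equiv1$.
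\end{proof}

\section{Locks and the case of two paths in a plane graph}\label{sec_locks}

To move from $\varphi$ to $\varphi^p$, we would like to shorten $p$ one letter at a time, pushing a path over a face. In this section we determine when this is possible. Obstructions of the same kind are known from the recoloring of graphs~\cite{CHJ11,Wr20}, and separators of size $k$ play this role in the two-face algorithm of~\cite{It23}.

A \emph{corner} is an angle between consecutive edges at a vertex. The \emph{radial graph} has a node for every vertex and every face, and an edge for every corner. A \emph{noose} is a cycle of the radial graph, viewed as a simple closed curve on $\Sigma$. Two nooses are \emph{disjoint} if they share neither a vertex nor a face. A terminal has only one corner and lies on no noose.

The \emph{letter} between two corners of a non-terminal vertex $v$ is the word of a short route around $v$ from one to the other. It does not depend on the direction taken. It is $1$, or it is $c_j$ and $v$ has color $j$. The word of a noose is the product of the letters at its vertices.

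\begin{definition}[Lock]
A noose is a \emph{lock} of $\varphi$ if it has at least two vertices, none of its letters is $1$, and cyclically consecutive letters are different.
\end{definition}

\begin{lemma}[Lock lemma]\label{lem_lock}
Homologous flows $\varphi$ and $\varphi^p$ have the same locks. If $p=1$ on one face of a lock, then $p=1$ on all its faces, and its letters are the same in both flows.
\end{lemma}
\begin{proof}
Let a lock of $\varphi$ have $m$ vertices. Its word in $\varphi^p$ is a product of $m$ letters and is conjugate to a cyclically reduced word of length $m$. So no letter is $1$ and no cyclically consecutive letters cancel. If $p=1$ on the starting face, the two reduced words are equal letter by letter. This forces $p=1$ on each following face.
\end{proof}

We call a lock \emph{fixed} between $\varphi$ and $\varphi^p$ if $p=1$ on its faces, and \emph{displaced} otherwise. To find displaced locks, we orient part of the radial graph. Consider a corner between a face $F$ with $p(F)\neq1$ and a non-terminal vertex $v$ that has color $j$ in $\varphi$. Direct it from $v$ to $F$ if $p(F)$ begins with $c_j$, and from $F$ to $v$ otherwise. Let $D(\varphi,p)$ be the resulting digraph.

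\begin{lemma}[Cycle lemma]\label{lem_cycle}
Let $\varphi$ and $\varphi^p$ be flows.
\begin{enumerate}
\item Every vertex of $G$ with an incoming arc in $D(\varphi,p)$ has an outgoing arc.
\item The directed cycles of $D(\varphi,p)$ are exactly the displaced locks.
\item Every displaced lock is disjoint from every fixed lock.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F\to v$ be an arc, where $v$ has color $j$. Take another corner of $v$, in a face $F'$, and let $b\in\{1,c_j\}$ be the letter between the two corners. As $\varphi^p$ is a flow,
\[|p(F)^{-1}\,b\,p(F')|\le1 .\]
If $b=c_j$, then $p(F)^{-1}b$ is reduced and has length at least two, so $p(F')$ begins with $c_j$. If $b=1$, then $p(F')$ cannot begin with $c_j$. Thus the second corner is an arc $v\to F'$ if and only if $b=c_j$. Such a corner exists next to any colored edge at $v$. This proves~(1).

It follows that no letter on a directed cycle is $1$. For arcs $v\to F\to v'$, the colors of $v$ and $v'$ differ. So a directed cycle is a displaced lock. Conversely, let $F$ be a face of a displaced lock. Its two neighbors on the lock have different colors, so one of its two corners on the lock is directed away from $F$. By the first paragraph, the next corner has the same direction. So does the one after it, because the color changes. Continuing around the lock proves~(2).

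Finally, let $v$ be a vertex of color $j$ on a fixed lock. It has color $j$ in both flows, and $p=1$ on some face at $v$. Hence $p\in\{1,c_j\}$ on all faces at $v$. So $v$ has no incoming arc and lies on no displaced lock. A common face is excluded by definition.
\end{proof}

\begin{theorem}\label{thm_unlock}
If no lock is displaced between $\varphi$ and $\varphi^p$, then these flows are joined by $O(n^2)$ steps through homologous flows. The steps can be found in polynomial time.
\end{theorem}
\begin{proof}
Suppose $p\not\equiv1$. The digraph $D(\varphi,p)$ is acyclic. By Lemma~\ref{lem_cycle}(1), there is a face $F$ with $p(F)\ne1$ and no outgoing arc. Let $p(F)$ begin with $c_j$. Every colored non-terminal vertex on $F$ has color $j$. So has every terminal on $F$, since a terminal of color $l$ forces $p(F)\in\{1,c_l\}$.

Toggle color $j$ on all edges that have $F$ on exactly one side. This is a step. It leads to $\varphi^q$, where $q(F)=c_j$ and $q=1$ elsewhere. The remaining potential $qp$ has lost one letter, and it still displaces no lock. Since $\sum_F|p(F)|=O(n^2)$, the claim follows by induction.
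\end{proof}

This already settles the smallest open case.

\begin{theorem}
Let $G$ be a plane graph and $k=2$. Then $P$ is reconfigurable to $Q$ if and only if $Q=P^p$ for some $p$ and $D(P,p)$ is acyclic. This can be tested in linear time.
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{thm_unlock}. For necessity it suffices to consider one rerouting, say of $P_1$ to $P_1'$. The symmetric difference of these paths is an even subgraph, so it is the boundary between two classes of faces. As $P_2$ is connected and avoids both paths, all faces at vertices of $P_2$ are in the same class. The potential of the rerouting is $1$ on this class and $c_1$ on the other. Every lock contains a vertex of $P_2$ and is therefore fixed. For the running time, note that the elements of $\Gamma$ can be stored as integers when $k=2$.
\end{proof}

\section{Rings and a criterion for the general case}\label{sec_rings}

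For $k\ge3$, or on other surfaces, a step can change the homology class. It can open some locks and close others. We now show that what happens between two parallel locks has no influence on which steps are possible.

\begin{definition}[Ring, refilling]
A \emph{ring} of $\varphi$ is a closed annulus $A\subset\Sigma$ that contains no terminal and is bounded by two disjoint locks of $\varphi$. A face is \emph{inner} if it lies in $A$ and is not a face of these two locks. A flow $\varphi^p$ is a \emph{refilling} of $\varphi$ in $A$ if $p=1$ on all faces that are not inner.
\end{definition}

Refilling is a symmetric relation, and it does not change the edges outside $A$. A lock that is displaced by a refilling has only inner faces. By Lemma~\ref{lem_cycle}(3) it lies in the interior of $A$.

In the next three lemmas, $A$ is a ring of $\varphi$ bounded by $C$ and $C'$. A \emph{strand} is a component of the colored subgraph in $A$ that meets $C\cup C'$. The following fact is proved in the appendix.

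\begin{lemma}[Strand lemma]\label{lem_strand}
Every vertex of $C\cup C'$ lies on a strand, and every strand contains exactly one vertex of $C$ and exactly one of $C'$.
\end{lemma}

So $C$ and $C'$ have the same number $m$ of vertices. The boundary of a thin neighborhood of a strand $K$ in $A$ contains two routes from $C$ to $C'$, the \emph{banks} of $K$. They start in the two faces next to $K$ on $C$ and cross only uncolored edges with an end in $K$. Hence their word is $1$. It is still $1$ after a step whose color is not that of $K$.

\begin{lemma}[Ring lemma]\label{lem_ring}\leavevmode
\begin{enumerate}
\item Two routes in $A$ from the same face of $C$ to $C'$, both with word $1$ in $\varphi$, end in the same face and are homotopic in $A$.
\item If a noose $B\subseteq A$ is a lock of some flow $\chi$, then $B$ is non-contractible in $A$ and has $m$ vertices. Moreover, all such nooses, including $C$ and $C'$, are locks of $\chi$.
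\item Let flows $\psi,\psi'$ agree outside $A$, and let $\psi(\alpha)=\psi'(\alpha)$ for some route $\alpha$ in $A$ from $C$ to $C'$. Then $\psi'=\psi^q$, where $q=1$ on all faces that are not inner.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The reverse of the first route followed by the second is homotopic in $A$ to a walk along $C'$ in one direction. The word of this walk is $1$. As $C'$ is a lock, the walk passes no vertex.

(2) The word of $B$ in $\chi$ is not $1$, so $B$ is non-contractible in $A$. It meets all strands of $\varphi$ and so has at least $m$ vertices. Any non-contractible noose in $A$ with $m$ vertices is homotopic to $B$ up to orientation. Its word in $\chi$ is thus conjugate to a cyclically reduced word of length at least $m$. This length must be $m$, and the noose is a lock of $\chi$.

(3) The letters on $C$ and $C'$ can be read off outside $A$, so they agree in $\psi$ and $\psi'$. A route in $A$ with both ends on $C\cup C'$ is homotopic to a concatenation of $\alpha$, its reverse, and pieces of $C$ and $C'$. Hence it has the same word in both flows. For a face $F$ meeting $A$, take a route $\beta$ in $A$ from the start of $\alpha$ to $F$, and put $q(F)=\psi(\beta)^{-1}\psi'(\beta)$. This is independent of $\beta$ and equals $1$ on the faces of $C$ and $C'$. Extend $q$ by $1$ to the other faces. Then $\psi'=\psi^q$.
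\end{proof}

\begin{lemma}[Exchange lemma]\label{lem_exchange}
Let $\varphi'$ be a refilling of $\varphi$ in $A$, and let $\psi$ differ from $\varphi$ by a step. Then there is a flow $\psi'$, homologous to $\psi$, that differs from $\varphi'$ by a step and has the following property. If $A$ is a ring of $\psi$, then $\psi'$ is a refilling of $\psi$ in $A$. Otherwise, no lock is displaced between $\psi$ and $\psi'$.
\end{lemma}
\begin{proof}
Let $i$ be the color of the step, and let $v_1,\dots,v_m$ be the vertices of $C$ in cyclic order. Denote the strands of $\varphi$ and $\varphi'$ at $v_t$ by $K_t$ and $K_t'$. They have the same color. Let $\alpha_t$ and $\alpha_t'$ be their banks that start in the face after $v_t$. The potential of the refilling is $1$ at both ends of $\alpha_t'$, so $\varphi(\alpha'_t)=\varphi'(\alpha'_t)=1$. By Lemma~\ref{lem_ring}(1), $\alpha_t$ and $\alpha_t'$ are homotopic and end in the same face. In particular, $K_t$ and $K_t'$ end in the same vertex $w_t$ of $C'$.

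Suppose $K_t$ has color $i$. Then $K_{t-1}$ and $K_{t+1}$ have other colors and are still present in $\psi$. Within $A$, they separate $v_t$ and $w_t$ from all remaining vertices of $C\cup C'$. Consider the edges in $A$ that have color $i$ in $\psi$. It follows that $v_t$ and $w_t$ have degrees of the same parity in this edge set. Call $t$ \emph{active} if the parity is odd.

We define $\psi'$ as follows. Outside $A$ it agrees with $\psi$. Inside $A$, the colors other than $i$ are as in $\varphi'$. Color $i$ consists, inside $A$, of one $v_t$-$w_t$-path in $K_t'$ for each active $t$. All parities are correct and no vertex receives two colors, so $\psi'$ is a flow. It differs from $\varphi'$ only in color $i$.

Choose $t$ such that $K_t$ does not have color $i$. Then $\psi(\alpha_t)=1$ and $\psi'(\alpha_t)=\psi'(\alpha_t')=1$. By Lemma~\ref{lem_ring}(3), $\psi'=\psi^q$ with $q=1$ on all faces that are not inner. If $A$ is a ring of $\psi$, this is a refilling. Otherwise $A$ contains no lock of $\psi$, by Lemma~\ref{lem_ring}(2), and so $q$ displaces no lock.
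\end{proof}

A \emph{chain} is a sequence of flows in which each arises from its predecessor by a step or by a refilling. The exchange lemma allows us to move a refilling past a neighboring step, in either direction. The refilling stays in the same ring as long as this annulus is a ring. As soon as it is not, Theorem~\ref{thm_unlock} replaces the refilling by $O(n^2)$ steps. All flows created in this way are homologous to flows of the original chain.

In particular, we can move all refillings to the end, starting with the last one. This brings any chain, in polynomial time, into \emph{normal form}: a sequence of steps followed by a sequence of refillings.

\begin{assumption}
For the rest of this section, $\mathcal K$ is a set of flows that contains $P$ and $Q$. A flow is \emph{admissible} if it is homologous to a member of $\mathcal K$. For every member of $\mathcal K$ we are given a chain of admissible flows that joins it to $P$.
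\end{assumption}

A lock or ring is \emph{permanent} if it is a lock or ring of every flow in $\mathcal K$, and hence of every admissible flow. By Lemma~\ref{lem_ring}(2), a lock displaced by a refilling is permanent if and only if the ring of this refilling is permanent.

\begin{lemma}\label{lem_permanent}
Suppose $\varphi$ and $\psi$ are joined by steps through admissible flows, and also by a sequence of refillings. Then no permanent lock is displaced between them.
\end{lemma}
\begin{proof}
Write $\psi=\varphi^p$. We first show that the two boundary locks of a permanent ring are both fixed or both displaced. Let $\alpha$ be a route across the ring with $\varphi(\alpha)=1$, and consider the first step. One of the two strands next to the start of $\alpha$ does not have the color of this step. By Lemma~\ref{lem_ring}(1), $\alpha$ is homotopic to a bank of that strand. So its word is still $1$ after the step. The annulus remains a ring, and by induction $\psi(\alpha)=1$. Thus $p$ has the same value at both ends of $\alpha$, as claimed.

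Now let $B$ be a permanent lock displaced by $p$. It is displaced by one of the refillings, so it lies in the interior of a permanent ring $A$. It cuts $A$ into two permanent rings. By the claim, both boundary locks of $A$ are displaced by $p$. We may therefore repeat the argument with them. We obtain a finite, non-empty family of rings in which every boundary curve lies in the interior of another member. Their union is open and closed, so it is all of $\Sigma$. But rings contain no terminals, a contradiction.
\end{proof}

\begin{theorem}\label{thm_criterion}
Take an admissible chain from $P$ to $Q$ in normal form, and let $\varphi$ be the flow reached by its steps. Then $P$ and $Q$ are joined by steps through admissible flows if and only if no permanent lock is displaced between $\varphi$ and $Q$. The condition can be tested, and the steps can be found, in time polynomial in $n$ and the total length of the given chains.
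\end{theorem}
\begin{proof}
\emph{Necessity.} If such steps exist, then $\varphi$ and $Q$ are joined by admissible steps via $P$. Lemma~\ref{lem_permanent} applies.

\emph{Sufficiency.} We remove the refillings in non-permanent rings one by one, keeping the chain in normal form. Let $A$ be the ring of the first such refilling. Some member of $\mathcal K$ does not have $A$ as a ring. The normal form of its chain gives a sequence $W$ of steps from $P$ to a flow $\omega$ homologous to this member. Put $W$, followed by its reverse, in front of our chain.

Move the permanent refillings that precede the one in $A$ backwards, up to $\omega$. They all survive. Next, move the refilling in $A$ backwards. It turns into steps before it reaches the other refillings, since $A$ is not a ring in the class of $\omega$. Finally, move the permanent refillings forwards again. The chain has gained only $2|W|+O(n^2)$ steps.

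In the end, we have steps from $P$ to a flow $\varphi^\circ$, followed by refillings in permanent rings that lead to $Q$. These refillings displace only permanent locks. By Lemma~\ref{lem_permanent}, no permanent lock is displaced between $\varphi^\circ$ and $\varphi$. By hypothesis, none is displaced between $\varphi$ and $Q$. So no lock at all is displaced between $\varphi^\circ$ and $Q$, and Theorem~\ref{thm_unlock} supplies the missing steps.

\emph{The test.} Let $Q=\varphi^p$. Greedily choose a maximal family of disjoint directed cycles in $D(\varphi,p)$. Every displaced lock $B$ meets some member $B'$. A refilling that displaces $B$ also displaces $B'$, by Lemma~\ref{lem_cycle}(3). So $B$ is permanent if and only if $B'$ is. It suffices to check each member of the family against each flow in $\mathcal K$.
\end{proof}

\section{Medians and the algorithm}\label{sec_alg}

It remains to construct a small set $\mathcal K$ that accounts for all linkages reachable from $P$. For this we must find steps between prescribed homology classes. We treat the two flows of a step as a single object.

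A rerouting of $P_i$ to $P_i'$ is \emph{elementary} if it replaces one subpath of $P_i$ by a path that is internally disjoint from $P_i$. Every rerouting splits into elementary ones. Indeed, following $P_i'$ from the point where it first leaves $P_i$ until it next meets $P_i$ gives an elementary rerouting that lengthens the common initial part.

Let $\Gamma_i$ arise from $\Gamma$ by adding an involution $c_i'$ that commutes with $c_i$. It is the free product of the \emph{factors} $\{1,c_j\}$, $j\ne i$, and $\{1,c_i,c_i',c_ic_i'\}$. A \emph{labeling} assigns an element of $\Gamma_i$ to each way of crossing an edge, with inverse elements for opposite directions. We require that
\begin{itemize}
\item a small loop around any non-terminal vertex has word $1$, and
\item the edges at $s_j$ and $t_j$ have label $c_j$ for $j\ne i$, and label $c_ic_i'$ for $j=i$.
\end{itemize}
The notation $\Phi^p$ extends to labelings. A labeling is a \emph{double flow} if, at each vertex, all labels lie in one factor.

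There are two homomorphisms $\Gamma_i\to\Gamma$ that fix the other generators and send $(c_i,c_i')$ to $(c_i,1)$ and to $(1,c_i)$, respectively. They turn a double flow into two flows that differ by a step of color $i$. Conversely, a rerouting gives a double flow, with $c_i$ on $P_i$ and $c_i'$ on $P_i'$.

The next lemma adapts Schrijver's enumeration of homology classes~\cite{Sc94}. Its proof is in the appendix.

\begin{lemma}[Enumeration lemma]\label{lem_enum}
Let $Z$ be a set of $O(k+g)$ faces that includes all faces at terminals. In time $n^{O(k+g)}$ one can list a set $\mathcal L(Z)$ of labelings, with labels of polynomial length, that has the following property. The double flow of every elementary rerouting of color $i$ equals $\Phi^p$ for some $\Phi\in\mathcal L(Z)$ and some $p$ with $p=1$ on $Z$.
\end{lemma}

To find double flows in these classes, we need a substitute for the pointwise minimum and maximum of~\cite{MP10}. The Cayley graph of $\Gamma_i$ consists of single edges and $4$-cycles, glued together at vertices in a tree-like way. These \emph{blocks} are the left cosets of the factors. Any three elements $x,y,z$ have a unique \emph{median} $\med(x,y,z)$, which lies on a shortest path between any two of them. The median commutes with left multiplication, and $\med(x,x,y)=x$. On the integer line it would be $\max\{\min(x,y),\min(y,z),\min(x,z)\}$. We write $x\sim y$ if $x$ and $y$ lie in a common block.

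\begin{lemma}[Median lemma]\label{lem_median}
If $x\sim x'$, $y\sim y'$ and $z\sim z'$, then $\med(x,y,z)\sim\med(x',y',z')$.
\end{lemma}
\begin{proof}
A \emph{cut} is a single-edge block or a pair of opposite edges in a $4$-cycle. It splits the Cayley graph into two sides, each closed under shortest paths. So a median lies on the side that contains at least two of its arguments. Moreover, $u\sim u'$ holds if and only if all cuts separating $u$ from $u'$ belong to one block.

Suppose the two medians are separated by cuts from two different blocks. These cuts are nested. Hence they have disjoint sides $S$ and $S'$, one from each cut, with the first median in $S$ and the second in $S'$. Two of $x,y,z$ lie in $S$, and two of $x',y',z'$ lie in $S'$. So we may assume $x\in S$ and $x'\in S'$. Both cuts separate $x$ from $x'$, a contradiction.
\end{proof}

We use the following result of Feder and Vardi~\cite{FV98} and of Jeavons, Cohen and Cooper~\cite{JCC98}. A \emph{majority operation} is a ternary operation that returns $x$ whenever at least two of its arguments equal $x$.

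\begin{theorem}\label{thm_csp}
Consider a constraint satisfaction problem with explicitly listed finite domains and binary constraints. If all domains and constraints are closed under one majority operation, applied coordinatewise, then enforcing path consistency finds a solution or shows that none exists, in time polynomial in the size of the instance.
\end{theorem}

\begin{lemma}\label{lem_rep}
Let $Z$ be a set of $O(k+g)$ faces. In time $n^{O(k+g)}$ one can list pairs of flows, each differing by a step, with the following property. For every elementary rerouting from a linkage $L$ to a linkage $L'$, some listed pair has the form $(L^{q},L'^{\,q'})$ with $q=q'=1$ on $Z$.
\end{lemma}
\begin{proof}
Add the faces at terminals to $Z$. Fix $i$ and $\Phi\in\mathcal L(Z)$. We look for a potential $p$ with $p=1$ on $Z$ such that $\Phi^p$ is a double flow. For any two corners of a non-terminal vertex, in faces $F$ and $F'$, let $a$ be the word of $\Phi$ between them. We impose the constraint
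\[p(F)\sim a\,p(F').\]
Elements that pairwise share a block all lie in one block. So these constraints hold if and only if $\Phi^p$ is a double flow. By Lemma~\ref{lem_median} and left invariance, they are closed under the median.

It remains to give finite domains. For $F\in Z$ the domain is $\{1\}$. For any other face $F$, collect the values $r(F)$ of all potentials $r$ with $r=1$ on $Z$ and $\Phi^r\in\mathcal L(Z\cup\{F\})$. Each member of that list yields at most one such $r$, found by propagation from a face of $Z$. Let $X_F$ consist of $1$ and all blocks used by shortest paths from $1$ to these values. This set has size $n^{O(k+g)}$ and is closed under the median.

Suppose $\Phi^p$ is the double flow of an elementary rerouting, with $p=1$ on $Z$. By Lemma~\ref{lem_enum} applied to $Z\cup\{F\}$, we have $p(F)\in X_F$ for every $F$. So the constraints have a solution within the domains, and Theorem~\ref{thm_csp} finds one. We list the two flows of the resulting double flow. Applying the two homomorphisms to the potential between the two double flows gives $q$ and $q'$.
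\end{proof}

We need one standard fact about surfaces, which follows from Euler's formula. Take pairwise disjoint simple closed curves that are non-contractible in $\Sigma$ minus the terminals. Call two of them parallel if they bound an annulus without terminals. Then the curves fall into $O(k+g)$ parallel classes. Each class is a single curve, or it lies in such an annulus bounded by two of its members.

This applies to any family $\mathcal C$ of disjoint locks of a flow. The annuli are then disjoint rings, which we call the \emph{rings of $\mathcal C$}. Choose one face on each of their boundary locks, and one on each lock that forms a class by itself. Let $Z(\mathcal C)$ be the set of chosen faces. Then $|Z(\mathcal C)|\le z$ for a fixed bound $z=O(k+g)$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We build an auxiliary graph on a set $\mathcal R$ of flows.

\emph{Nodes and step edges.} Apply Lemma~\ref{lem_rep} to every set of at most $2z$ faces. Let $\mathcal R$ consist of $P$, $Q$ and all listed flows. Join the two flows of each listed pair by an edge. We have $|\mathcal R|=n^{O(k+g)}$.

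\emph{Refilling edges.} For each homology class that occurs in $\mathcal R$ we construct a family $\mathcal C$ of disjoint locks, starting from $\mathcal C=\emptyset$. Consider members $\varphi$ and $\varphi^p$ of $\mathcal R$ in this class with $p=1$ on $Z(\mathcal C)$. By Lemma~\ref{lem_lock}, the boundary locks of the rings of $\mathcal C$ are fixed and have the same letters in both flows. We can therefore replace $\varphi$ by $\varphi^p$ inside each of these rings. Each replacement is a refilling, whose potential is $p$ on the inner faces. Call the result $\varphi'$.

All locks of $\mathcal C$ are fixed between $\varphi'$ and $\varphi^p$. If some other lock is displaced, we find one by Lemma~\ref{lem_cycle}. It is disjoint from all members of $\mathcal C$. We add it to $\mathcal C$ and start again. This happens at most $n$ times per class.

When no pair yields a new lock, we join every pair $\varphi,\varphi^p$ with $p=1$ on $Z(\mathcal C)$ by an edge. By Theorem~\ref{thm_unlock}, each such edge stands for a chain of polynomial length within the class. Call the final set $Z(\mathcal C)$ the \emph{marked faces} of the class.

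\emph{Completeness.} Let $\mathcal K$ be the component of $P$ in the auxiliary graph. We claim that for every linkage $L$ to which $P$ is reconfigurable, $\mathcal K$ contains a flow $L^q$ with $q=1$ on the marked faces of its class. This holds for $L=P$.

Suppose it holds for $L$, and let $L'$ arise from $L$ by an elementary rerouting. The classes of both linkages occur in $\mathcal R$, by Lemma~\ref{lem_rep} with $Z=\emptyset$. Now apply the same lemma to the union of their two sets of marked faces. The first flow of the resulting pair is equal to $L^q$ or joined to it by a refilling edge. The second flow is joined to the first by a step edge. This proves the claim for $L'$.

\emph{Decision.} If $P$ is reconfigurable to $Q$, the claim shows that $Q\in\mathcal K$, because $Q$ is a node of $\mathcal R$. So we answer no if $Q\notin\mathcal K$. Otherwise $\mathcal K$ satisfies the assumption of Section~\ref{sec_rings}, with chains of length $n^{O(k+g)}$. The claim also shows that every reconfiguration sequence from $P$ consists of admissible flows. Hence Theorem~\ref{thm_criterion} decides whether $P$ is reconfigurable to $Q$. If so, it provides the steps, which we convert into reroutings as in Subsection~\ref{sub_flows}. All computations take time polynomial in $n^{O(k+g)}$.
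\end{proof}

\section{Conclusion and outlook}

Face potentials reduce the reconfiguration of disjoint paths on a surface to a search through $n^{O(k+g)}$ flows, followed by a test for displaced locks. In particular, any two reconfigurable linkages are joined by $n^{O(k+g)}$ reroutings. We do not know whether the problem is fixed-parameter tractable in $k$, even in the plane. Our algorithm also makes no attempt to find a shortest sequence. Finally, the exchange lemma uses that a strand can be traversed in both directions, so the corresponding problem for planar digraphs needs a further idea.

\appendix
\section*{Appendix}

\subsection*{Appendix to Section~\ref{sec_rings}: The proof of Lemma~\ref{lem_strand}}

\begin{proof}
Consider the colored edges in $A$. Each vertex of $C\cup C'$ has odd degree in this subgraph, because its letter is not $1$. All other vertices have even degree. So every vertex of $C\cup C'$ lies on a strand, and every strand contains an even number of them. By symmetry, it suffices to show that no strand contains two vertices of $C$.

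Otherwise there is a colored path $R$ in $A$ that meets $C$ exactly in its two ends. Together with an arc $I$ of $C$, it bounds a disc in $A$. Choose $R$ so that this disc is minimal. The ends of $R$ have the same color, so they are not consecutive on $C$. Hence there is a vertex $v$ in the interior of $I$.

If the strand of $v$ meets $R$, it contains a path within the disc from $v$ to $R$. Continue this path along $R$ to an end of $R$. If the strand does not meet $R$, it stays in the disc and avoids $C'$, so it contains a second vertex of $I$. In both cases we obtain a colored path that cuts off a smaller disc, a contradiction.
\end{proof}

\subsection*{Appendix to Section~\ref{sec_alg}: The proof of Lemma~\ref{lem_enum}}

\begin{proof}
Let $T$ be a spanning tree of $G$, rooted at a non-terminal vertex. The dual edges that do not cross $T$ form a connected graph $X$ on all faces. It has cycle rank $g$, and its complement in $\Sigma$ is a disc. Repeatedly delete leaves of $X$ that are not in $Z$, and call the result $X_0$. Its complement is still a disc. The faces in $Z$ and the faces of degree at least three split $X_0$ into $O(k+g)$ paths, which we call \emph{segments}.

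\emph{The words of the segments determine the class.} To any labeling we can apply a potential that equals $1$ at the ends of all segments and on $Z$, so that afterwards the first edge of each segment carries the whole word of the segment and all other edges of $X$ carry $1$. The edges at terminals keep their labels. The other labels on $T$ are then determined from the leaves towards the root, by the condition at the non-terminal vertices. So from any choice of words for the segments we can compute the only possible labeling of this form. We discard it if the condition at the root fails.

\emph{There are few choices of words.} Consider an elementary rerouting. Its $k+1$ paths can be drawn close to $G$ as disjoint simple curves. Indeed, $P_i$ and $P_i'$ share only an initial and a final part, and on each of these they can be drawn side by side in the required order. Extend the ends of the curves, along fixed short arcs, to the dual vertices of the faces at the terminals. Each curve crosses $X_0$ at most $n$ times.

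Cut $\Sigma$ along $X_0$. We obtain a polygon with $O(k+g)$ sides, where each end of a curve counts as a side of its own. The curves become disjoint chords. If some chord has both ends on the same side, take an innermost one and push it across the segment. This cancels two equal neighboring letters and leaves all words unchanged. Repeat until no such chord remains.

The system of chords is now determined by the number of chords between each pair of sides. The pairs for which this number is positive form a non-crossing graph on the sides. There are $2^{O(k+g)}$ such graphs, each with $O(k+g)$ edges, and each number is $O(n)$. This leaves $n^{O(k+g)}$ possibilities. For each of them, we glue the sides together again, trace the curves from their ends, and read off the words of the segments. We discard inconsistent choices. The resulting labelings form $\mathcal L(Z)$.
\end{proof}

\end{document}
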